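# Recovering unions of overlapping rectangles: the optimal polynomial-time rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a region made of $k$ possibly overlapping rectangles, observed with contrast $\kappa$ in Gaussian noise of variance $\sigma^2$ on a $d$-dimensional lattice of size $N$. Up to a logarithm, exhaustive search misclassifies $k\sigma^2/\kappa^2$ sites. We construct a polynomial-time estimator whose error, up to logarithms, is
$$\frac{\sigma^2}{\kappa^2}\min\Big\{k^d,\ kM^{\frac12-\frac1{2d}},\ \sqrt{kM}\Big\},\qquad M=\frac{N\kappa^2}{\sigma^2}.$$
Under the hypergraphic planted clique conjecture, we prove that all three regimes are optimal among polynomial-time estimators, in every fixed dimension $d\ge2$. In the plane, the ordinary planted clique conjecture already yields a polynomial gap between statistical and computational accuracy. The results extend to polyhedral shapes and to signals with arbitrary unknown heights. For the latter we also prove an unconditional matching lower bound for polynomial estimators of degree $N^c$. Finally, we determine, under the same conjecture, the polynomial-time sample complexity of learning unions of rectangles with random classification noise.

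## 1 Introduction

Let $L=\{1,\dots,n\}^d$, with $d\ge2$ fixed and $n$ a power of two, and put $N=n^d$. We observe
$$y_x=\theta^*_x+\epsilon_x,\qquad x\in L,$$
where the $\epsilon_x$ are independent $\mathcal N(0,\sigma^2)$ variables and $\sigma$ is known.

Madrid Padilla, Yu and Rinaldo (2021) recover the constancy regions of $\theta^*$, which are unions of rectangles. They use dyadic CART (DCART) as a tractable substitute for exhaustive search. Their general error bound is $\sigma^2\kappa^{-2}k_{\rm dyad}(\theta^*)\log N$, where $\kappa$ is the smallest jump and $k_{\rm dyad}$ is the size of the smallest dyadic partition supporting the signal. They conclude by asking for the optimal rates when this size diverges.

The size of a partition can greatly overstate the complexity of a region. A union of $k/d$ parallel slabs in each coordinate direction has $O(k)$ parameters, but any rectangular partition supporting it has order $k^d$ elements. We therefore count the rectangles needed to *cover* the region, and allow them to overlap. Can a tractable method still replace exhaustive search? Under a standard hardness conjecture it cannot, even for planar images, and we determine how much is lost.

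Section 2 states the results. The proofs are in the appendices.

**Notation.** We write $a\lesssim b$ if $a\le C(\log N)^Cb$ for a constant $C$. An event holds with high probability (w.h.p.) if its complement has probability at most $N^{-c}$, where $c$ can be prescribed by adjusting constants. Unmarked norms are Euclidean, and $\bar y_Q$ is the mean of $y$ on $Q$. Algorithms may be randomized. Real arithmetic and Gaussian sampling have unit cost.

### 1.1 Problem setup

A *dictionary* $\mathcal S$ is a list of at most $N^{C_0}$ sets $K\cap L$ with $K$ convex, including $L$ itself. The main examples are the axis-parallel rectangles $\mathcal R$ and the family $\mathcal H$ of intersections of at most $2d$ closed halfspaces. Balls and ellipsoids are also allowed.

**Definition 1.** Let $k_\vee(\theta)$ be the least number of pairs $(S_j,a_j)\in\mathcal S\times\mathbb R$ such that
$$\theta_x=\max\{a_j:x\in S_j\}\quad\text{for all }x\in L,$$
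or $\infty$ if there is no such representation. Put $k_\wedge(\theta)=k_\vee(-\theta)$ and $\Theta_k=\{\theta:k_\vee(\theta)\le k+1\}$. Let $\mathcal U_k$ be the class of unions of at most $k$ members of $\mathcal S$.

For $\mathcal S=\mathcal R$, the class $\Theta_k$ contains every signal that is piecewise constant on a partition into $k$ rectangles. It also contains $\kappa1_A$ for all $A\in\mathcal U_k$ and $\kappa>0$.

In *region recovery*, $\theta^*=\kappa1_A$ with $A\in\mathcal U_k$ and known $0<\kappa\le\sigma$. The loss is $|\hat A\triangle A|$. We set
$$\nu=\sigma^2/\kappa^2,\qquad M=N/\nu,$$
and take $1\le k\le M$. For larger $k$, a constant fraction of the sites must be misclassified.

In *denoising*, $\theta^*\in\Theta_k$ is arbitrary, $1\le k\le N$, and the loss is $\|\hat\theta-\theta^*\|^2$. Neither problem involves a separation or minimal size condition. Both are governed by
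$$\Psi(k,M)=\min\{k^d,\ kM^{\beta},\ \sqrt{kM}\},\qquad \beta=\frac{d-1}{2d}.$$

### 1.2 Summary of results

**The polynomial-time rate.** Theorems 2 and 4 give the following worst-case errors for region recovery. They are in units of $\nu$ and hold up to factors $N^{o(1)}$. Optimality of the last column is conditional on Assumption 1 below.

| Range of $k$ | Unrestricted computation | Polynomial time |
|---|---|---|
| $k\le M^{1/(2d)}$ | $k$ | $k^d$ |
| $M^{1/(2d)}\le k\le M^{1/d}$ | $k$ | $kM^{\beta}$ |
| $M^{1/d}\le k\le M$ | $k$ | $\sqrt{kM}$ |

For unions of $k$ rectangles, $k_{\rm dyad}\lesssim k^d$. In the first regime, the DCART guarantee is thus far from minimax and yet computationally optimal. In the other two regimes our estimator improves on it polynomially.

**Denoising.** The corresponding rate is $\sigma^2\Psi(k,N)$. Theorem 5 proves the lower bound for low-degree estimators without any conjecture.

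**Noisy classification.** With a fixed label noise rate, the number of examples needed to reach error $\alpha$ in polynomial time is
$$\min\{k^d/\alpha,\ (k/\alpha)^{2d/(d+1)},\ k/\alpha^2\},$$
up to subpolynomial factors (Corollary 6). With unrestricted computation it is $k/\alpha$ up to logarithms.

### 1.3 Related literature

The guarantees for optimal trees (Donoho, 1997; Chatterjee and Goswami, 2021) and for sleeping experts (Chatterjee and Goswami, 2022) scale with the size of a partition. Here they give $k^d$. The patch localization method of Bonnerjee, Karmakar and Michailidis (2026) assumes well-separated patches.

Without noise, greedy set cover learns unions of rectangles in fixed dimension from a nearly optimal number of examples (Blumer et al., 1989). With bounded label noise, empirical risk minimization keeps the fast rate (Massart and Nédélec, 2006). Generic efficient noise-tolerant methods (Angluin and Laird, 1988; Kearns, 1998) depend at least quadratically on $1/\alpha$. Diakonikolas et al. (2023) proved a gap under this noise for high-dimensional halfspaces, against statistical queries and low-degree tests. We know of no earlier determination of the polynomial-time rate for unions of rectangles.

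The closest lower bounds concern submatrices and tensor clusters (Ma and Wu, 2015; Luo and Zhang, 2022). The complement of a submatrix is a union of strips, so our first regime is a short step from these. The other regimes rest on a new geometric fact: the complement of many superposed random Cantor sets is a union of few rectangles (Lemma 9). We credit the other tools where they are used.

## 2 Rates for the recovery problem

### 2.1 One-sided consistency: a sequential estimator

Our building block has small error from below, however the shapes overlap.

**Theorem 1.** *Fix a nonempty $W\subset L$ and up to two candidate vectors $v\in\mathbb R^W$. There is a polynomial-time estimator $u\in\mathbb R^W$ such that w.h.p., with norms taken over $W$:*

*(a) $\|(\theta^*-u)_+\|^2\lesssim\sigma^2k_\vee(\theta^*)$ and $\|(u-\theta^*)_+\|^2\lesssim\sigma^2k_\wedge(\theta^*)$;*

*(b) $\|u-\theta^*\|_1\lesssim\sigma\sqrt{k_\vee(\theta^*)|W|}$ and $\|u-\theta^*\|_\infty\lesssim\sigma$;*

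*(c) $\|u-\theta^*\|^2\lesssim\|v-\theta^*\|^2+\sigma^2$ for each candidate $v$.*

### 2.2 Two-sided consistency: screening and refitting

Theorem 1 supplies the two outer regimes. For the middle one, we pool the evidence along the boundary of each shape in the dictionary. This isolates a small part of the lattice holding nearly all the unresolved structure, and we refit there.

**Theorem 2.** *Let $\mathcal S=\mathcal R$ or $\mathcal H$. There are polynomial-time estimators, not depending on $k$, such that*
$$\text{(a)}\ \sup_{A\in\mathcal U_k}\mathbb E|\hat A\triangle A|\lesssim\nu\,\Psi(k,M),\qquad \text{(b)}\ \sup_{\theta^*\in\Theta_k}\mathbb E\|\hat\theta-\theta^*\|^2\lesssim\sigma^2\Psi(k,N).$$
*For any other dictionary, the bounds hold with the term $k^d$ deleted from $\Psi$. For $\mathcal H$, part (b) also holds when $L$ is replaced by any $N$ points of $\mathbb R^d$, with $N$ a power of two.*

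### 2.3 Optimality

In this subsection $\mathcal S\supset\mathcal R$. We begin with the routine statistical benchmark.

**Proposition 3.** *Without computational constraints, the minimax risk for region recovery lies between $c\nu k$ and $C\nu k\log N$. For denoising it lies between $c\sigma^2k$ and $C\sigma^2k\log N$.*

Consider an $\ell$-uniform hypergraph on $n_0$ vertices whose edges are present independently with probability $1/2$. The planted alternative adds all edges inside a uniformly random set of $K$ vertices.

**Assumption 1 (hypergraphic planted clique).** For every fixed $\ell\ge2$ and $c>0$, if $K\le n_0^{1/2-c}$, then no sequence of polynomial-time tests has both error probabilities tending to zero along a subsequence.

This follows from Conjecture 1 of Luo and Zhang (2020). The case $\ell=2$ is the ordinary planted clique conjecture. The assumption is distinct from the worst-case hyperclique hypothesis, which concerns cliques of constant size and was refuted by Fischer (2026).

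**Theorem 4.** *Suppose Assumption 1 holds, fix $0<\delta<1$, and let the parameters vary arbitrarily with $N$. For all large $N$:*

*(a) if $\kappa\le\sigma/\log N$, every polynomial-time estimator satisfies*
$$\sup_{A\in\mathcal U_k}\mathbb E|\hat A\triangle A|\ge\nu\,\Psi(k,M)N^{-\delta};$$

*(b) every polynomial-time estimator satisfies*
$$\sup_{\theta^*\in\Theta_k}\mathbb E\|\hat\theta-\theta^*\|^2\ge\sigma^2\Psi(k,N)N^{-\delta};$$

*(c) if $d=2$ and only the case $\ell=2$ is assumed, then (a) holds with $\min\{k^2,k^{2/3}M^{1/3}\}$ in place of $\Psi(k,M)$.*

Part (c) matches Theorem 2 when $k\le M^{1/4}$. It gives a polynomial gap whenever $k$ and $M/k$ both grow polynomially in $N$. The next result is unconditional.

**Theorem 5.** *For each $0<\delta<1$ there is $c>0$ such that, for large $N$, the inequality in Theorem 4(b) holds for every estimator whose coordinates are polynomials in $y$ of degree at most $N^c$.*

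### 2.4 Random designs and label noise

Suppose we observe $N$ independent points from an unknown distribution on $\mathbb R^d$. Their labels $1_A$ are flipped independently with a fixed known probability $\eta\in(0,1/2)$. The error of a learner is the probability that it mispredicts $1_A$ at a fresh point.

**Corollary 6.** *Let $A$ be a union of $k\le N$ polyhedra with at most $2d$ facets each. A polynomial-time learner has error $\lesssim\Psi(k,N)/N$ under every distribution. Under Assumption 1, for each $0<\delta<1$ and large $N$, every polynomial-time learner has worst-case error at least $\Psi(k,N)/N^{1+\delta}$. This holds even for unions of rectangles under the uniform distribution on $[0,1]^d$.*

## 3 Conclusions

Overlap has little effect on the statistical difficulty of region recovery, but it changes the exponent attainable in polynomial time. Axis-parallel rectangles are already as hard as simplices. When $k\ge M^{1/(2d)}$, they are as hard as any dictionary of convex shapes.

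We have not optimized logarithmic factors, and Theorem 4(a) omits the range $\sigma/\log N<\kappa\le\sigma$. It remains open whether ordinary planted clique implies the full lower bound. We also do not know the rate when shapes occlude each other in an arbitrary order, rather than by height.

## A Additional definitions

**Fresh copies.** If $Z_1,\dots,Z_J$ are independent standard Gaussian vectors, then the vectors $y+\sqrt J\sigma(Z_i-\bar Z)$ are independent $\mathcal N(\theta^*,J\sigma^2I)$. Our estimators use $J=O(\log^2N)$ such copies, one for each access to the data. This affects only logarithmic factors, and lets us treat earlier outputs as fixed.

**Blocks.** Given an ordering of the sites, *blocks* are the dyadic intervals of that ordering. A set *splits* a block if it contains some but not all of its sites.

**Dusts.** Fix integers $r,m,T,G\ge1$ and $p\in(0,1)$ with $pm$ an integer, and let $\ell=rd$. The *board* $[Gm^r]^d$ consists of $G^d$ *tiles* of side $m^r$. Writing each coordinate in base $m$ identifies a tile with $[m]^\ell$. A *dust* is a subset of a tile of the form $J_1\times\dots\times J_\ell$. It is in particular a product of subsets of the $d$ axes.

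To draw a random dust, choose $p\ell m$ of the $\ell m$ pairs (position, digit) uniformly at random, and let $J_i$ hold the chosen digits of position $i$. Any $j$ given pairs are all chosen with probability at most $p^j$. Each tile has $T$ *slots*, and all slots receive independent random dusts. Let $P$ be the union of the dusts, and put
$$\chi=(pm)^\ell,\qquad H=G^dT\chi.$$
A parameter sequence is *admissible* if $r$ is fixed and, for some $c>0$,
$$m\ge N^c,\quad (Gm^r)^d\le N^2,\quad m^{c-1}\le p\le m^{-1/2-c},\quad Tp^\ell\to0,\quad \chi\ge N^cT.$$

For the dust $C$ in a given slot, let $C^\circ$ be its part outside all other dusts. Each $|J_i|$ has mean $pm$ and variance at most $pm$. Also $\mathbb E|C\setminus C^\circ|\le Tm^\ell p^{2\ell}=\chi Tp^\ell$. So for admissible parameters,
$$|C|/\chi\to1\quad\text{and}\quad|C^\circ|/\chi\to1\quad\text{in probability.}\tag{1}$$

## B Proofs of main results

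### B.1 One-sided consistency

**Proof of Theorem 1.** We use the fixed-point method of defensive forecasting and $\Phi$-regret (Vovk, Takemura and Shafer, 2005; Gordon, Greenwald and Marks, 2008).

Take independent copies $y'=\theta^*+\epsilon'$ and $y''=\theta^*+\epsilon''$ of variance $2\sigma^2$. With $\lambda=C\sigma\sqrt{\log N}$, w.h.p. all noise coordinates are at most $\lambda$ in absolute value. Then $\theta_x^*\in I_x=[y'_x-\lambda,y'_x+\lambda]$. Let $\pi_x$ be the projection onto $I_x$. Let $\mathcal G$ be the set of multiples of $\sigma/N$ within $2\lambda$ of some $y'_x$, and put $\Lambda=C'\sigma^2\log^2N$ with $C'$ large.

Let $\Phi$ be the following polynomial-size family of rules $\phi=(\phi_x)_{x\in W}$:

1. for each $S\in\mathcal S$ and $a\in\mathcal G$, the rule $\phi_x(t)=\max(t,a)$ on $S$ and $\phi_x(t)=t$ elsewhere, and the same rule with $\min$;
2. the rule $\phi_x(t)=t-\sqrt{\Lambda/|W|}$;
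3. for each candidate $v$, the rule $\phi_x(t)=v_x$.

Start with weights $w_\phi=1$ and visit the sites in order. At $x$, choose $u_x\in I_x$ such that
$$\sum_\phi w_\phi g_{\phi,x}=0,\qquad g_{\phi,x}=\pi_x(\phi_x(u_x))-u_x.$$
The sum is continuous and piecewise linear in $u_x$. It is nonnegative at the left end of $I_x$ and nonpositive at the right end, so a root can be found in polynomial time. Then multiply $w_\phi$ by $1+g_{\phi,x}e_x/(36\lambda^2)$, where $e_x$ is $y''_x-u_x$ truncated to $[-3\lambda,3\lambda]$. W.h.p. no truncation occurs.

The factors lie in $[5/6,7/6]$ and the total weight is conserved. Each final weight is therefore at most $|\Phi|$. Using $\log(1+z)\ge z-z^2$, we get
$$\sum_xg_{\phi,x}(y''_x-u_x)\le\tfrac14\sum_xg_{\phi,x}^2+36\lambda^2\log|\Phi|.$$
Given $y'$, the sequence $g_{\phi,x}$ is predictable. The Gaussian exponential martingale and a union bound give, w.h.p. for all $\phi$,
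$$-\sum_xg_{\phi,x}\epsilon''_x\le\tfrac14\sum_xg_{\phi,x}^2+C\sigma^2\log N.$$
Adding the two inequalities yields $2\langle g_\phi,\theta^*-u\rangle-\|g_\phi\|^2\le\Lambda$. Since $\pi_x$ does not increase the distance to $\theta_x^*$, it follows that
$$\|u-\theta^*\|^2\le\|\phi(u)-\theta^*\|^2+\Lambda\qquad\text{for all }\phi\in\Phi.\tag{2}$$

Rule 3 gives (c). If $\theta^*\ge a$ on $S$ and $a\in\mathcal G$, then (2) with rule 1 gives
$$\sum_{x\in S\cap W}(a-u_x)_+^2\le\Lambda,$$
because $(\theta-t)^2-(\theta-a)^2\ge(a-t)^2$ for $t\le a\le\theta$. In a representation of $\theta^*$, round each height attained in $W$ down to $\mathcal G$. Summing over the shapes,
$$\|(\theta^*-u)_+\|^2\le2k_\vee(\theta^*)\Lambda+2\sigma^2/N.$$
The other half of (a) is symmetric.

Rule 2 gives $\sum_W(u_x-\theta_x^*)\le\sqrt{\Lambda|W|}$. Hence
$$\|u-\theta^*\|_1\le\sqrt{\Lambda|W|}+2\sqrt{|W|}\,\|(\theta^*-u)_+\|.$$
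Together with $\|u-\theta^*\|_\infty\le2\lambda$, this proves (b). ∎

### B.2 Two-sided consistency

**Proof of Theorem 2.** It suffices to prove the bounds w.h.p. Indeed, the loss in (a) is at most $N$. The estimator in (b) is an output of Theorem 1, so it always satisfies $|u_x-\theta^*_x|\le\lambda+|\epsilon'_x|$. Order the sites as in Lemma 7.

**Part (a).** Let $b$ be the least power of two exceeding $\nu\log^CN$, with $C$ large. If $b>N$, the trivial bound $N\lesssim\nu$ suffices.

*Step 1: screening.* Let $A_0$ be the union of the blocks of size $b$ whose sample mean exceeds $\kappa/2$. W.h.p., every block not split by $A$ is labelled correctly. For $S\in\mathcal S$, let $F_S$ be the union of the blocks of size $b$ split by $S$. Then $k$ of these sets cover $A_0\triangle A$. By Lemma 7, $|F_S|\lesssim\nu M^{2\beta}$.

Put $w_x=1\{x\in A_0\triangle A\}$. A fresh copy estimates $w_x$ without bias, by $y_x/\kappa$ off $A_0$ and by $1-y_x/\kappa$ on $A_0$. The errors are independent Gaussians of variance $\lesssim\nu$. So Lemma 8 applies with $1\le\rho\lesssim\nu M^\beta$. The union $W$ of the sets it returns satisfies
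$$|W|\lesssim k\nu M^{2\beta},\qquad |(A_0\triangle A)\setminus W|\lesssim k\nu M^\beta.$$

*Step 2: refitting.* Apply Theorem 1 on $W$, threshold at $\kappa/2$, and keep $A_0$ outside $W$. The result $A_1$ makes $\lesssim\sqrt{\nu k|W|}$ errors in $W$. Hence $|A_1\triangle A|\lesssim k\nu M^\beta$. The same procedure with $W=L$ gives $A_2$ with $|A_2\triangle A|\lesssim\nu\sqrt{kM}$.

*Step 3: aggregation.* Apply Theorem 1 on $L$ with candidates $\kappa1_{A_1}$ and $\kappa1_{A_2}$, and set $\hat A=\{u>\kappa/2\}$. Then $|\hat A\triangle A|\le4\|u-\theta^*\|^2/\kappa^2$. Theorem 1(c) preserves both bounds from Step 2. Theorem 1(a) and Lemma 7(c) give the bound $\nu k^d$.

**Part (b).** By Lemma 7, each shape splits at most $D\lesssim N^{2\beta}$ blocks in total. Now let $F_S$ be the collection of all blocks split by $S$. For each block $Q$ with $|Q|\ge2$, let $\zeta_Q$ be the orthonormal Haar coefficient of $\theta^*$. The blocks with $\zeta_Q\neq0$ are covered by $k+1$ collections $F_S$.

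*Step 1: screening.* Let $\tilde\sigma^2$ be the variance of a fresh copy, and put $\tilde\lambda=C\tilde\sigma\sqrt{\log N}$. Mark the blocks whose empirical coefficient exceeds $\tilde\lambda$ in absolute value. W.h.p., at most $(k+1)D$ blocks are marked, and the others have $|\zeta_Q|\le2\tilde\lambda$.

Give each unmarked block the weight $w_Q=\zeta_Q^2$. For a fixed collection $F$ of at most $D$ such blocks and fresh empirical coefficients $z_Q$, Gaussian and chi-square tail bounds give, w.h.p.,
$$\Big|\sum_{Q\in F}(z_Q^2-\tilde\sigma^2)-w(F)\Big|\le C\tilde\sigma\sqrt{w(F)\log N}+C\tilde\sigma^2\sqrt D\log N\le\tfrac14w(F)+\rho,$$
where $\rho=C'\tilde\sigma^2\sqrt D\log N$. Apply Lemma 8.

Starting from $L$, bisect all marked or covered blocks and their ancestors. This gives a partition $\Pi$ into blocks. Let $\theta^\Pi$ be the vector of averages of $\theta^*$ over its parts. By Lemma 8 and Parseval's identity,
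$$|\Pi|\lesssim kD,\qquad\|\theta^*-\theta^\Pi\|^2\lesssim\sigma^2k\sqrt D.$$

*Step 2: refitting.* For each block size $b$, let $W_b$ be the union of the parts of size $b$. Apply Theorem 1 on $W_b$ to obtain $u$. On each such part $Q$, let $v$ be the projection of $\bar u_Q$ onto the interval $[\bar y_Q-\tilde\lambda/\sqrt b,\ \bar y_Q+\tilde\lambda/\sqrt b]$. W.h.p. this interval contains $\bar\theta^*_Q$, so
$$\sum_{x\in W_b}(v_x-\theta^\Pi_x)^2\le\frac{2\tilde\lambda}{\sqrt b}\sum_{x\in W_b}|u_x-\theta^*_x|\lesssim\sigma^2\sqrt{k|W_b|/b}\le\sigma^2\sqrt{k|\Pi|}.$$
Summing over the $O(\log N)$ sizes gives $\|v-\theta^*\|^2\lesssim\sigma^2k\sqrt D$.

*Step 3: aggregation.* Let $\hat\theta$ be the output of Theorem 1 on $L$ with candidate $v$. Part (c) of that theorem gives the bound $\sigma^2kN^\beta$. The product of the two bounds in part (b) gives $\sigma^2\sqrt{kN}$. Part (a) and Lemma 7(c) give $\sigma^2k^d$. The design entered only through Lemma 7. ∎

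### B.3 Optimality

**Proof of Proposition 3.** Ordering the shapes by height shows that $\Theta_k$ lies in a union of at most $N^{C_0(k+1)}$ subspaces of dimension at most $k+1$. Least squares over this union has squared error at most $4\sigma^2$ times a maximum of that many chi-square variables, each with at most $k+2$ degrees of freedom. Its risk is thus $O(\sigma^2k\log N)$. Thresholding gives the bound for regions.

For the lower bounds, take $k$ disjoint rectangular blocks of size in $(\nu/2,\nu]$. Including or omitting one block changes the law of $y$ by a Kullback–Leibler divergence of at most $1/2$. Assouad's lemma gives $c\nu k$. Taking $\kappa=\sigma$ gives $c\sigma^2k$ for denoising. ∎

**Proof of Theorem 4.** *(a)* Suppose the bound fails along a subsequence. By Proposition 3, eventually $\Psi(k,M)\ge kN^{\delta/2}$ along it. Take the parameters from Lemma 9, and let $X$ be the bits of Lemma 10 with $q=3/4$.

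We convert the bits to Gaussians, following Ma and Wu (2015) and Brennan, Bresler and Huleihel (2018). Put
$$B=\lfloor(\nu/\log^2N)^{1/d}\rfloor\ge1,\qquad\mu=\sqrt{B^d/\nu}\asymp1/\log N.$$
Let $\varphi$ be the standard normal density. Let $f_1$ be the $\mathcal N(\mu,1)$ density conditioned on $(-\infty,1/(4\mu)]$. Since $e^{1/4}<4/3$, the function $f_0=4\varphi-3f_1$ is a density for large $N$. Draw $Y_z\sim f_{X_z}$ by rejection sampling. Given $P$, the vector $Y$ is within total variation $o(1)$ of $\mathcal N(\mu1_P,I)$.

Replace each board cell $z$ by a cube of side $B$. The result fits in a corner of $L$, since $BM^{1/d}\le n$. On the cube of $z$, set
$$y_x=\kappa-\sigma\big(B^{-d/2}Y_z+Z_x-\bar Z\big),$$
where the $Z_x$ are fresh standard normals and $\bar Z$ is their mean on the cube. Outside the board, draw $y_x\sim\mathcal N(\kappa,\sigma^2)$.

Up to total variation $o(1)$, this is the region model in which $A$ is the complement of the enlarged $P$. This $A$ is a union of at most $\Gamma+d$ rectangles, with $\Gamma$ as in Lemma 9. So $A\in\mathcal U_k$ with probability tending to one.

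Let $\hat P$ consist of the cells with at most half of their sites in $\hat A$. Then
$$|\hat P\triangle P|\le2|\hat A\triangle A|/B^d=O_{\mathbb P}\big(\Psi(k,M)N^{-\delta}\log^2N\big)=o_{\mathbb P}(H).$$
This contradicts Lemma 10.

*(b)* Take $\kappa=\sigma/\log N$, so that $\Psi(k,M)\ge\Psi(k,N)/\log N$. If $k\le M$, threshold $\hat\theta$ at $\kappa/2$ and apply (a) with $\delta/2$. If $k>M$, then $\Psi(k,N)\le k\log N$ and Proposition 3 suffices.

*(c)* Put $s=\min\{k,(M/k)^{1/3}\}$, so the claimed rate is $ks$. By Proposition 3 we may assume $s\ge N^{\delta/2}$. Take
$$r=T=1,\qquad m=\lfloor s^2\rfloor,\qquad pm=\lfloor s^{1-\delta/2}\rfloor,\qquad G=\lfloor\sqrt{k/s}\rfloor.$$
These parameters are admissible, $Gm\le\sqrt M$, and $H\asymp ks^{1-\delta}\ge ksN^{-\delta/3}$. The complement of $P$ in the board is a union of at most $G^2(2pm+2)=o(k)$ strips. Now repeat the proof of (a). Since $q^2\ge1/2$, Lemma 10 uses Assumption 1 only for $\ell=2$. ∎

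**Proof of Theorem 5.** Scale so that $\sigma=1$. By Proposition 3 we may assume $\Psi(k,N)\ge kN^{\delta/2}$. Use the parameters of Lemma 9 with $M=N$, and modify the prior in two ways. Each pair (position, digit) is now chosen independently with probability $p$. Each slot is independently left empty with probability $1/2$. The bound on $\mathbb E\Gamma$ still holds, and so does (1) for a filled slot.

Let $\mu=N^{-\delta/8}$, $\theta^*=\mu1_{L\setminus P}$ and $\mathcal E=\{\Gamma+d\le k\}$. Then $\mathbb P(\mathcal E)\to1$, and $\theta^*\in\Theta_k$ on $\mathcal E$. Fix a board site $z$. The function $f=1-\hat\theta_z/\mu$ is a polynomial in $Y=\mu-y\sim\mathcal N(\mu1_P,I)$. Suppose its degree is at most $D\le N^{\delta/(5\ell)}$, and write $e_D(t)=\sum_{j\le D}t^j/j!$.

*Step 1.* Take independent dusts $C,C'$ in the tile of $z$, conditioned to contain $z$. Let $J$ count their common pairs other than those of $z$. Then $|C\cap C'|\le(1+J)^\ell$, and $\mathbb P(J\ge j)\le(\ell mp^2)^j\le N^{-c_1j}$ for some $c_1>0$. If $\mu^2|C\cap C'|>1$, then $J\ge N^{\delta/(4\ell)}-1$. Hence, for large $N$,
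$$\mathbb E\big[e_D(\mu^2|C\cap C'|)\mid z\in C\cap C'\big]\le e+eN^{D-c_1(N^{\delta/(4\ell)}-1)}\le3.\tag{3}$$

*Step 2.* Split $\mathbb E[f1_{z\in P}1_{\mathcal E}]$ into $T$ terms according to the first slot whose dust contains $z$. For one slot, condition on the contents $\omega$ of all the other slots, and let $P'$ be their union. Let $Q_\omega=\mathcal N(\mu1_{P'},I)$. If $\omega$ alone violates $\mathcal E$, the term vanishes, by monotonicity of $\Gamma$.

Otherwise the term equals $\langle f,\mathbb E_C[a(C)R_C]\rangle_{Q_\omega}$. Here $0\le a(C)\le\frac12 1_{z\in C}$, and $R_C$ is the likelihood ratio for the mean shift $\mu1_{C\setminus P'}$. By the Hermite expansion, the projections of $R_C$ and $R_{C'}$ onto polynomials of degree at most $D$ have inner product $e_D(\mu^2|(C\cap C')\setminus P'|)$; see Kunisky, Wein and Bandeira (2019). By (3) and Cauchy–Schwarz, the term is at most $p^\ell\|f\|_{L^2(Q_\omega)}$.

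The slot is empty with probability $1/2$, so $\mathbb E_\omega[1_{\mathcal E}\|f\|^2_{L^2(Q_\omega)}]\le2\mathbb E[f^21_{\mathcal E}]$. Therefore
$$\mathbb E[f1_{z\in P}1_{\mathcal E}]\le Tp^\ell\sqrt{2\mathbb E[f^21_{\mathcal E}]}.$$

*Step 3.* Completing the square gives
$$\mathbb E[(f-1_{z\in P})^21_{\mathcal E}]\ge\mathbb P(z\in P,\ \mathcal E)-2T^2p^{2\ell}.$$
Summed over the board, the right side equals $\mathbb E[|P|1_{\mathcal E}]-2HTp^\ell$. By (1), this is at least $(1/2-o(1))H$. The worst-case risk is thus at least $\mu^2H/3\ge\Psi(k,N)N^{-\delta}$. ∎

### B.4 Label noise

**Proof of Corollary 6.** *Upper bound.* Let $N'$ be the largest power of two not exceeding $N$, and consider $N'$ labelled points in random order. Replace each label by a fair coin with probability $1/2$. Written as signs, the labels then have means $\gamma\xi_x$, where $\gamma=(1-2\eta)/2$ and $\xi=2\cdot1_A-1$.

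Put $\mu=1/\log N$. For each point draw $t=|\mathcal N(\mu,1)|$. Keep its sign with probability $\min\{1,\tanh(\mu t)/\gamma\}$, and otherwise use a fair coin. Multiply the sign by $t$. Given its absolute value $t$, a $\mathcal N(\mu\xi_x,1)$ variable has mean sign $\xi_x\tanh(\mu t)$. So the resulting vector is within total variation $N^{-\omega(1)}$ of $\mathcal N(\mu\xi,I)$.

Since $\mu\xi\in\Theta_k$, Theorem 2(b) recovers all but $\lesssim\Psi(k,N)$ signs in expectation. By exchangeability, a given point is misclassified with probability $\lesssim\Psi(k,N)/N$. Conditioning on the initial replacement of its label at most doubles this probability. The conditioned experiment does not use that label, so the learner can run it with the query as that point.

*Lower bound.* Suppose the bound fails along a subsequence. Taking $k$ disjoint rectangles of volume $1/N$ with independent random labels shows that the worst-case error is at least $ck/N$. So eventually $\Psi(k,N)\ge kN^{\delta/2}$.

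Divide $[0,1]^d$ into $M=\lceil N^{(1+\delta/4)/d}\rceil^d$ equal cubes, and place the board of Lemma 9 in a corner. Let $A$ be the complement of $P$. Draw $N$ uniform points. With probability tending to one, no cell receives more than $j_0=\lceil4/\delta\rceil+1$ of them, and $A$ is a union of at most $k$ rectangles.

Take the bits $X$ of Lemma 10 with $q=(\eta/(1-\eta))^{j_0}$. For a cell $z$, let $Q_1$ and $Q_0$ be the laws of its noisy labels when $z\in P$ and $z\notin P$. Then $Q_0\ge qQ_1$. Draw the labels from $Q_1$ if $X_z=1$, and from $(Q_0-qQ_1)/(1-q)$ otherwise. Off the board, use $Q_0$. This reproduces the noisy sample.

Querying the learner at a uniform point of each board cell yields $\hat P$ with
$$|\hat P\triangle P|=O_{\mathbb P}\big(M\Psi(k,N)N^{-1-\delta}\big)=o_{\mathbb P}(H).$$
This contradicts Lemma 10. ∎

## C Auxiliary results

**Lemma 7.** *(a) The lattice can be ordered so that its blocks are rectangles and every convex set splits $O((N/b)^{1-1/d})$ blocks of size $b$.*

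*(b) Any $N$ points can be ordered in polynomial time so that each member of $\mathcal H$ splits $O(N^{1-1/d})$ blocks of each size.*

*(c) For $\mathcal R$ and $\mathcal H$, every $\theta\in\Theta_k$ has $k_\wedge(\theta)=O(k^d)$.*

*Proof.* (a) Bisect the coordinates cyclically. The blocks of size $b$ form a grid with $g=O((N/b)^{1/d})$ cells per side. Rescale them to unit cubes, and intersect the convex set with a bounding box. Split blocks lie within distance $\sqrt d$ of its boundary. This neighbourhood has volume $O(g^{d-1})$, by Steiner's formula and monotonicity of intrinsic volumes.

(b) Chazelle and Welzl (1989) construct in polynomial time a spanning path in which every halfspace separates $O(N^{1-1/d})$ consecutive pairs. A split block contains such a pair for one of the $2d$ defining halfspaces.

(c) For rectangles, the facets generate a grid of at most $(2k+3)^d$ rectangles, and $\theta$ is constant on each. For $\mathcal H$, shift the bounding hyperplanes off the design points without changing $\theta$. Their arrangement, inside a large simplex, has a triangulation into $O(k^d)$ simplices (Matoušek, 2002, Chapter 6). Again $\theta$ is constant on each, and simplices belong to $\mathcal H$. ∎

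The next lemma is a noisy form of parallel set cover (Berger, Rompel and Shor, 1994). Its doubling sampling schedule is standard; see Grunau et al. (2020).

**Lemma 8.** *Let a set $E$ of at most $N$ elements carry unknown nonnegative weights with $w(E)\le N^C\rho$. Let $\mathcal F$ be a family of at most $N^C$ subsets, $k$ of which cover the support of $w$. Suppose that in each of $O(\log^2N)$ rounds we can name $U\subset E$ and obtain, for all $F\in\mathcal F$, estimates satisfying*
$$|\hat w_F-w(F\cap U)|\le w(F\cap U)/4+\rho.$$
*Then, in polynomial time and without knowing $k$, we can w.h.p. select $O(k\log^2N)$ members that leave weight at most $4k\rho$ uncovered.*

*Proof.* Let $U$ be the uncovered set. Run phases with thresholds $\tau=2^J\rho,2^{J-1}\rho,\dots,2\rho$, where $J=\lceil C\log_2N\rceil$. All members are live at the start of each phase. A phase has rounds $i=0,\dots,I$, with $I=\lceil\log_2|\mathcal F|\rceil$. In round $i$, discard the live members with $\hat w_F<\tau$. Select each survivor independently with probability $2^{i-I}$, and then update $U$.

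A discarded member has uncovered weight at most $2\tau$, and a survivor has at least $2\tau/5$. By the end of a phase every member has been discarded or selected, so $w(U)\le2k\tau$. This gives the final weight bound. It also shows that each phase starts with $w(U)\le4k\tau$.

For $e\in E$, let $h_i$ be $2^{i-I}$ times the number of survivors containing $e$. Then $h_0\le1$ and $h_{i+1}\le2h_i$. Put $B=C'\log N$. By Chernoff bounds, w.h.p. the following hold for all elements and rounds:

- if $h_i\ge B$, then $e$ is covered in round $i$;
- if $h_i\le2B$, then at most $6B$ members selected in round $i$ contain $e$.

So in the round in which an element is first covered, it lies in at most $6B$ selected members. A phase therefore selects at most $6B\cdot4k\tau/(2\tau/5)=60Bk$ members. ∎

**Lemma 9.** *Let $0<\delta<1$, $1\le k\le M\le N^2$ and $\Psi(k,M)\ge kN^{\delta/2}$. There are admissible parameters with*
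$$Gm^r\le M^{1/d},\qquad H\ge c\,\Psi(k,M)N^{-\delta/2}.$$
*The complement of $P$ in the board is a union of at most $\Gamma$ rectangles, where $\mathbb E\Gamma=o(k)$ and $\Gamma$ does not decrease when a dust is added.*

*Proof. Step 1: parameters.* Put
$$s=\min\{k,\ M^{1/(2d)},\ (M/k)^{1/(2d-2)}\}.$$
Then $\Psi(k,M)=ks^{d-1}$, so $s\ge N^{\delta/(2d)}$. Fix an even $r\ge12/\delta$, and set
$$m=\lfloor s^{2/(r+4)}\rfloor,\qquad h=m^{r/2},\qquad pm=\lfloor m^{1/2-1/r}\rfloor,$$
$$t=\frac{k}{m^2h},\qquad T=\min\{h,\lfloor t\rfloor\},\qquad G=\lfloor(t/T)^{1/d}\rfloor.$$
We have $m^2h\le s$ and $m^2h\sim s$. Hence $t\ge1$ and $2^{-d}t\le G^dT\le t$. Also $\chi\sim(h/m)^d$, so
$$H\asymp kh^{d-1}m^{-d-2}\asymp\Psi(k,M)\,m^{-3d},\qquad m^{3d}\le M^{3/r}\le N^{\delta/2}.$$

If $G=1$, the board has side $h^2\le s^2\le M^{1/d}$. If $G>1$, then $T=h$ and $(Gh^2)^d\le kh^{2d-2}\le M$. Finally, $Tp^\ell\le h^{1-d}\to0$, and $\chi/T\ge(1-o(1))h^{d-1}m^{-d}\ge m$. So the parameters are admissible.

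*Step 2: the cover.* A *box of depth* $(j_1,\dots,j_d)$ in a tile fixes the first $j_i$ digits of coordinate $i$, for each $i$. It is a rectangle. If $j_i>0$, its *parent in direction $i$* frees the last of those digits. Let $\Gamma$ count the boxes of the following kinds:

1. whole tiles;
2. boxes with exactly one parent, which meets a dust;
3. boxes with two parents, in different directions, that meet dusts from different slots.

The maximal boxes disjoint from $P$ cover its complement. Every parent of such a box meets a dust. A single dust cannot meet two of its parents. If it did, each of its $d$ coordinate projections would meet the corresponding side of the box. Being a product set, the dust would then meet the box itself. Thus every maximal box is counted by $\Gamma$, and $\Gamma$ is clearly monotone.

*Step 3: counting.* Fix a tile and a depth with $\sum_ij_i=j\ge1$. There are $m^j$ boxes of this depth. A given dust meets a given parent with probability at most $p^{j-1}\le m^{-(j-1)/2}$. For the second kind $j\le r$, so the expected count is at most
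$$m^j\,T\,m^{-(j-1)/2}\le mTh.$$
For the third kind, independence of the two dusts bounds the expected count by
$$d^2m^j\,T^2m^{-(j-1)}=d^2mT^2\le d^2mTh.$$
There are $(r+1)^d=O(1)$ depths. Hence $\mathbb E\Gamma=O(G^dmTh)=O(k/m)=o(k)$. ∎

The last lemma hides one hard instance among self-generated ones, a device also used by Dughmi (2014).

**Lemma 10.** *Take admissible parameters and fix $q\in(0,1)$. On the board, let $X_z=1$ for $z\in P$, and let the other bits be independent $\mathrm{Bernoulli}(q)$. Under Assumption 1, no algorithm running in time polynomial in $N$ can compute from $X$ a set $\hat P$ with $|\hat P\triangle P|=o_{\mathbb P}(H)$, even along a subsequence. If $q^2\ge1/2$, the assumption is needed only at order $\ell$.*

*Proof.* Suppose such an algorithm exists. We first build a test for a clique of size $p\ell m$ in an $\ell$-uniform hypergraph on $\ell m$ vertices, with a fixed edge density $q_0\le q^2$.

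*Step 1: the test.* Divide the vertices into $\ell$ groups of size $m$. The edges with one vertex in each group form a binary array indexed by a tile, and a planted clique becomes a random dust $C$. Turn zeros into ones at random to raise the background density to $q^2$. Replace each one by $(1,1)$. Replace each zero by a pair of independent $\mathrm{Bernoulli}(q)$ bits conditioned not to equal $(1,1)$. Given $C$, the two resulting arrays $X',X''$ are independent, equal to one on $C$, and $\mathrm{Bernoulli}(q)$ elsewhere. Under the null hypothesis, $C=\emptyset$.

Choose one of the $G^dT$ slots uniformly, and let $\mathcal T$ be its tile. Fill all other slots with fresh dusts, whose union is $P'$. Form $X$ by placing $X'$ on $\mathcal T$, placing fresh $\mathrm{Bernoulli}(q)$ bits on the other tiles, and setting all bits on $P'$ to one. Compute $\hat P$, and put $V=(\hat P\cap\mathcal T)\setminus P'$. Reject the null hypothesis if
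$$\sum_{z\in V}(X''_z-q)>\sqrt{|V|}\,\log N.$$

*Step 2: its errors.* Under the null, $V$ is independent of $X''$. Hoeffding's inequality bounds the rejection probability by $e^{-2\log^2N}$.

Under the alternative, $X$ has the law in the statement. The chosen slot is uniform and independent of the full array of dusts, of $X$, and of $\hat P$. The sets $C^\circ$ of different slots are disjoint. Averaged over the slot, $|C^\circ\setminus\hat P|$ is therefore at most $|P\setminus\hat P|/(G^dT)$. Likewise, $|(\hat P\setminus P)\cap\mathcal T|$ averages to $|\hat P\setminus P|/G^d$. Hence
$$|C^\circ\setminus\hat P|=o_{\mathbb P}(\chi),\qquad|(\hat P\setminus P)\cap\mathcal T|=o_{\mathbb P}(T\chi).$$
By (1), with probability tending to one, $|V\cap C|\ge\chi/2$ and $|V|\le3T\chi$. Given $(V,C)$, the statistic then has mean at least $(1-q)\chi/2$ and variance at most $|V|$. Since $\chi\ge N^cT$, the test rejects with probability tending to one.

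The running time is polynomial in $m$, because $m\ge N^c$. If $q^2\ge1/2$, taking $q_0=1/2$ contradicts Assumption 1.

*Step 3: smaller $q$.* Fix $j$ with $2^{-j}\le q^2$. Start from an instance of order $\ell+1$ and density $1/2$, with $\ell m+j$ vertices and clique size $p\ell m+j$. For every set of $j$ vertices, form the $\ell$-uniform hypergraph on the remaining vertices in which a set is an edge if it forms an edge with each of the $j$. Run the test on all these hypergraphs, and reject if any run rejects.

Under the null, each is a random hypergraph of density $2^{-j}$. A union bound over the polynomially many runs shows that the rejection probability tends to zero. Under the alternative, a uniformly chosen $j$-subset of the clique gives exactly a planted instance of density $2^{-j}$. So some run rejects with probability tending to one. This again contradicts Assumption 1. ∎

## References

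- Angluin, D. and Laird, P. (1988). Learning from noisy examples. *Machine Learning* 2.
- Berger, B., Rompel, J. and Shor, P. (1994). Efficient NC algorithms for set cover with applications to learning and geometry. *J. Comput. System Sci.* 49.
- Blumer, A., Ehrenfeucht, A., Haussler, D. and Warmuth, M. (1989). Learnability and the Vapnik–Chervonenkis dimension. *J. ACM* 36.
- Bonnerjee, S., Karmakar, S. and Michailidis, G. (2026). Fast localization of anomalous patches in spatial data under dependence. arXiv:2603.27546.
- Brennan, M., Bresler, G. and Huleihel, W. (2018). Reducibility and computational lower bounds for problems with planted sparse structure. *COLT*.
- Chatterjee, S. and Goswami, S. (2021). Adaptive estimation of multivariate piecewise polynomials and bounded variation functions by optimal decision trees. *Ann. Statist.* 49.
- Chatterjee, S. and Goswami, S. (2022). Spatially adaptive online prediction of piecewise regular functions. arXiv:2203.16587.
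- Chazelle, B. and Welzl, E. (1989). Quasi-optimal range searching in spaces of finite VC-dimension. *Discrete Comput. Geom.* 4.
- Diakonikolas, I., Diakonikolas, J., Kane, D., Wang, P. and Zarifis, N. (2023). Information-computation tradeoffs for learning margin halfspaces with random classification noise. arXiv:2306.16352.
- Donoho, D. (1997). CART and best-ortho-basis: a connection. *Ann. Statist.* 25.
- Dughmi, S. (2014). On the hardness of signaling. arXiv:1402.4194.
- Fischer, N. (2026). The hyperclique hypothesis is false. arXiv:2611.03880.
- Gordon, G., Greenwald, A. and Marks, C. (2008). No-regret learning in convex games. *ICML*.
- Grunau, C., Mitrović, S., Rubinfeld, R. and Vakilian, A. (2020). Improved local computation algorithm for set cover via sparsification. *SODA*.
- Kearns, M. (1998). Efficient noise-tolerant learning from statistical queries. *J. ACM* 45.
- Kunisky, D., Wein, A. and Bandeira, A. (2019). Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.
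- Luo, Y. and Zhang, A. (2020). Open problem: average-case hardness of hypergraphic planted clique detection. *COLT*.
- Luo, Y. and Zhang, A. (2022). Tensor clustering with planted structures: statistical optimality and computational limits. *Ann. Statist.* 50.
- Ma, Z. and Wu, Y. (2015). Computational barriers in minimax submatrix detection. *Ann. Statist.* 43.
- Madrid Padilla, O. H., Yu, Y. and Rinaldo, A. (2021). Lattice partition recovery with dyadic CART. arXiv:2105.13504.
- Massart, P. and Nédélec, É. (2006). Risk bounds for statistical learning. *Ann. Statist.* 34.
- Matoušek, J. (2002). *Lectures on Discrete Geometry*. Springer.
- Vovk, V., Takemura, A. and Shafer, G. (2005). Defensive forecasting. *AISTATS*.
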